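\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Explicit Size-Controlling Critical Values for\\ Heteroskedasticity Robust Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\"otscher and Preinerstorfer proved that, under a condition on the design, heteroskedasticity robust test statistics admit size-controlling critical values in Gaussian regression models. We exhibit such values, and we assume only that the errors are symmetric. Let $C_m^*$ be the supremum of the statistic over error vectors with at most $m$ nonzero coordinates. For every design and every set of $q$ restrictions, $C_m^*$ controls size at level $\alpha$ once $m$ exceeds both $(2+\eta)\log(1/\alpha)$ and $K(\eta)q$, where $K(\eta)$ depends only on $\eta>0$. The constant $2$ and the order in $q$ are optimal. Conversely, no value below $C_m^*$ with $m=\lceil\log_2(1/\alpha)\rceil$ controls size. For Gaussian errors and one restriction we find the exact worst case over designs; in particular, $C_4^*$ is valid at the $5\%$ level. For Gaussian errors and any $q$ we also determine the order at which size decays in the critical value.
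\end{abstract}

\section{Introduction}

Heteroskedasticity robust tests that use asymptotic critical values can reject a true hypothesis far too often. P\"otscher and Preinerstorfer \cite{PP} therefore propose the smallest critical value that keeps the null rejection probability below $\alpha$ for all error variances. Their main result, Theorem 5.1, shows that this value exists under a condition on the design and the hypothesis. The errors are Gaussian, with extensions to elliptical distributions, Gaussian scale mixtures and certain dominated families. In \cite{PP26} the same authors weaken the condition to a necessary and sufficient one when a single restriction is tested. Neither result bounds the critical value from above. It has to be found by a numerical search over variances, and this search carries no guarantee.

Explicit bounds are known in special situations. For Gaussian errors, Bakirov and Sz\'ekely \cite{BS} treat the location model, and Ibragimov and M\"uller \cite{IM16} the comparison of two means. Hansen \cite{Hansen} allows arbitrary regressors, and also clustering, and bounds the jackknife $t$-statistic by a Cauchy variable. On the scale of the squared statistic this gives a $5\%$ critical value of about $161$. For errors that are merely symmetric there are the classical bounds of Efron \cite{Efron} and Pinelis \cite{Pinelis} for the statistics of Student and Hotelling. They rest on a normalization that is unaffected by sign changes of the errors, a property that is lost once nuisance regressors are present.

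We give a bound for all designs, all weights, any number of restrictions and all symmetric errors. In \cite{PP} the largest value $C^*$ of the statistic at the standard basis vectors serves as a \emph{lower} bound for valid critical values. We embed it in a sequence $C_1^*\le C_2^*\le\dots$ by maximizing over vectors with $m$ nonzero coordinates, and show that later members of this sequence are \emph{upper} bounds. By Theorem \ref{main}, the smallest critical value $C_\Diamond(\alpha)$ that is valid for all symmetric errors satisfies
\begin{equation}\label{sandwich}
C^*_{\lceil\log_2(1/\alpha)\rceil}\ \le\ C_\Diamond(\alpha)\ \le\ C^*_{\lceil\max\{(2+\eta)\log(1/\alpha),\,K(\eta)q\}\rceil}.
\end{equation}
The two indices do not depend on the sample size, the number of regressors or the leverages.

Two further results complement (\ref{sandwich}). Theorem \ref{gauss} is a sharp inequality for Gaussian errors and one restriction. It extends the Bakirov--Sz\'ekely bound to arbitrary designs, and its case $m=1$ is the Cauchy bound. Theorem \ref{exist} shows that the number of finite terms of the sequence $C_m^*$ governs size at large critical values. In particular, the criterion of \cite{PP26} is valid for every $q$.

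Sections \ref{frame} and \ref{stat} fix the setting, and Section \ref{intuition} explains the idea. The results are in Section \ref{results}, and computation is discussed in Section \ref{comp}. Section \ref{concl} lists what remains open. The theorems are proved in Appendices \ref{appA}--\ref{appD}.

\section{Framework}\label{frame}

Let $\mathbf Y=X\beta+\mathbf U$, where $X$ is a nonrandom $n\times k$ matrix of rank $k$ and $1\le k<n$. The null hypothesis is $R\beta=r$, where $R$ is $q\times k$ of rank $q\ge1$. We consider two classes of distributions for $\mathbf U$:
\begin{itemize}
\item $\mathfrak G$ consists of the centered Gaussian distributions with a positive definite diagonal covariance matrix. This is the model of Theorem 5.1 in \cite{PP}.
\item $\mathfrak S$ consists of the distributions that are invariant under changing the sign of any one coordinate. We then call the errors \emph{symmetric}.
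\end{itemize}
The class $\mathfrak S$ contains $\mathfrak G$ and every distribution with independent coordinates that are symmetric about zero. Neither densities nor moments are required.

For a statistic $T$ and $\mathfrak P\in\{\mathfrak G,\mathfrak S\}$, let $\size_{\mathfrak P}(C)$ be the supremum of $P(T(\mathbf Y)>C)$ over all $\beta$ with $R\beta=r$ and all error distributions in $\mathfrak P$. Over $\mathfrak G$ the rejection region $\{T\ge C\}$ has the same size, see Remark 5.9 in \cite{PP}. We set $C_\Diamond(\alpha)=\inf\{C:\size_{\mathfrak S}(C)\le\alpha\}$ for $0<\alpha<1$, with $\inf\emptyset=\infty$.

A vector is \emph{$m$-sparse} if at most $m$ of its coordinates are nonzero. The standard basis vectors are $e_1,\dots,e_n$. We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_2$ for the Frobenius norm, and $\succeq$ for the Loewner order. The vector $\eps$ is uniform on $\{-1,1\}^n$, and $t_N$ is a Student variable with $N$ degrees of freedom.

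\section{The test statistics and their suprema over sparse vectors}\label{stat}

Put $M=I-X(X'X)^{-1}X'$, $h_{ii}=1-M_{ii}$ and $V=X(X'X)^{-1}R'$. The rows of $V$ are $v_1',\dots,v_n'$. Given weights $d_i>0$, for instance those of HC0--HC4, the robust and the uncorrected covariance estimators are
\[
\hat\Omega_{Het}(y)=\sum_{i=1}^n d_i(My)_i^2\,v_iv_i',\qquad
\hat\Omega_{uc}(y)=\frac{\|My\|^2}{n-k}V'V .
\]
Let $\hat\Omega$ be either of them, and let $\hat\beta$ be the least-squares estimator. The corresponding statistic $T\in\{T_{Het},T_{uc}\}$ is $(R\hat\beta-r)'\hat\Omega^{-1}(R\hat\beta-r)$ if $\hat\Omega$ is nonsingular, and zero otherwise. We assume throughout that $\hat\Omega$ is nonsingular Lebesgue-almost everywhere. This excludes only the case $T_{Het}\equiv0$, see Lemma 3.1 in \cite{PP}.

For $a\in\R^q$ we have $a'\hat\Omega(z)a=z'W(a)z$, where $W(a)\succeq0$ and the entries of $W(a)$ are quadratic forms in $a$. With the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, define
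\[
T_a(z)=\frac{(a'V'z)^2}{z'W(a)z},\qquad \bar T(z)=\sup_{a\in\R^q}T_a(z).
\]
Under the null hypothesis $T(\mathbf Y)\le\bar T(\mathbf U)$, with equality whenever $\hat\Omega(\mathbf U)$ is nonsingular. For $0\le C<\infty$,
\begin{equation}\label{region}
\bar T(z)>C\quad\Longleftrightarrow\quad z'\bigl(CW(a)-Vaa'V'\bigr)z<0\ \text{ for some }a\in\R^q .
\end{equation}
In particular, $\{\bar T>C\}$ is open. Our critical values are
\[
C_m^*=\sup\{\bar T(z):z\text{ is $m$-sparse}\}\in[0,\infty],\qquad m=0,1,2,\dots
\]
They are positive for $m\ge1$ and depend only on $X$, $R$ and the weights. Under the assumptions of Theorem 5.1 in \cite{PP}, $C_1^*$ is the number $C^*$ defined there.

\section{Some intuition on why sparse vectors matter}\label{intuition}

In the location model the squared $t$-statistic is $(n-1)S/(n-S)$, where
\[
S(z)=\Bigl(\sum_i z_i\Bigr)^2\Big/\sum_i z_i^2 .
\]
The maximum of $S$ over $m$-sparse vectors is $m$. Thus $T>C_m^*$ implies $S>m$, and this has probability at most $2e^{-m/2}$ under symmetry, as one sees by conditioning on the absolute values of the errors.

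A general regression offers no such representation. However, for $C=C_m^*$ the matrix in (\ref{region}) has at most one negative eigenvalue and is nonnegative on $m$-sparse vectors. Both properties are preserved when the coordinates are rescaled, and hence under any heteroskedasticity. They force the positive eigenvalues to outweigh the negative one by a factor of about $m$. For a fixed $a$ this makes rejection exponentially unlikely. For $q>1$ the direction $a$ depends on the data, and the main work is to show that this costs little once $m$ is a large multiple of $q$.

\section{Size control results}\label{results}

\subsection{Symmetric errors}

\begin{theorem}\label{main}
Let $T$ be $T_{Het}$ or $T_{uc}$, and let $m\ge1$ be an integer.

(a) For every $\eta>0$ there is a constant $K(\eta)$, depending on nothing else, such that $m\ge K(\eta)q$ implies
\[
\size_{\mathfrak S}(C_m^*)\le\exp\Bigl(-\frac{m}{2+\eta}\Bigr).
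\]

(b) If $q=1$ and $m\ge2$, then $\size_{\mathfrak S}(C_m^*)\le\exp\bigl(-\tfrac12(\sqrt{m-1}-1)^2\bigr)$.

(c) If $C<C_m^*$, then $\size_{\mathfrak S}(C)\ge2^{1-m}$.

Consequently, (\ref{sandwich}) holds for every $0<\alpha<1$.
\end{theorem}

Parts (a) and (b) are informative when $C_m^*<\infty$. For generic designs this is the case for all $m\le n-k$, see Theorem \ref{exist}(a). Example \ref{ex1} shows that neither the constant $2$ nor the order of the requirement in $q$ can be improved, even over $\mathfrak G$. The bound in (c) is attained by Theorem \ref{exist}(c).

\subsection{Gaussian errors and a single restriction}

\begin{theorem}\label{gauss}
Let $T$ be $T_{Het}$ or $T_{uc}$, let $q=1$, and let $1\le m<n$.

(a) For every $c\ge1$,
\begin{equation}\label{student}
\size_{\mathfrak G}(cC_m^*)\le\max_{m\le N<n}P\Bigl(t_N^2>\frac{c\,mN}{N+1-m}\Bigr).
\end{equation}
For each $(n,m,c)$ equality holds in some testing problem.

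(b) If $m\ge3$, then $\size_{\mathfrak G}(C_m^*)\le P(\chi_1^2>m)$.
\end{theorem}

Thus $C_3^*$, $C_4^*$ and $C_7^*$ are valid at the levels $10\%$, $5\%$ and $1\%$, respectively, whatever the design. For $m=1$ the right-hand side of (\ref{student}) is $P(t_1^2>c)$. With HC3 weights and all $h_{ii}<1$ we have $C_1^*\le1$ by (\ref{C1}) below, which recovers the bound of \cite{Hansen} for unclustered data.

\subsection{Large critical values and size controllability}

Let $\nu=\max\{m\ge0:C_m^*<\infty\}$. The next theorem shows that $\nu$ acts as the number of degrees of freedom in the worst case.

\begin{theorem}\label{exist}
Let $T$ be $T_{Het}$ or $T_{uc}$, and let $q$ be arbitrary.

(a) We have $\nu\le n-k$, with equality if every $k$ rows of $X$ are linearly independent. Moreover, $\nu\ge1$ if and only if
\begin{equation}\label{lev}
h_{ii}<1\quad\text{for every $i$ with }v_i\ne0 .
\end{equation}

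(b) There is a $c_0>0$, depending on the testing problem, with $\size_{\mathfrak G}(C)\ge c_0C^{-\nu/2}$ for all $C\ge1$. For $1\le m\le\nu$ and $C>0$,
\[
\size_{\mathfrak G}(C)\le\binom n{q-1}\Bigl(\frac{qC_m^*}{C}\Bigr)^{m/2}.
\]
Hence $\size_{\mathfrak G}(C)$ is of exact order $C^{-\nu/2}$ as $C\to\infty$.

(c) If $q=1$ or $T=T_{uc}$, then $\size_{\mathfrak S}(C)=2^{-\nu}$ for all sufficiently large finite $C$. In these cases $C_\Diamond(\alpha)$ is finite if and only if $\alpha\ge2^{-\nu}$.
\end{theorem}

Condition (\ref{lev}) is condition (8) of \cite{PP}. By (a) and (b) it is necessary and sufficient for size control of $T_{Het}$ over $\mathfrak G$ at all levels, so the stronger condition (10) of that paper is not needed for this purpose. For $q=1$ this consequence is due to \cite{PP26}.

\subsection{Some examples}

Both examples use HC0 weights and the function $\phi(s)=s/(1-s/N)$, which is increasing and superadditive on $[0,N)$.

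\begin{example}\label{ex1}
Take $q$ groups of size $N>m$ and test that all group means vanish. Then $T_{Het}=\sum_{j=1}^q\phi(S_j)$, where $S_j$ is $S$ computed from group $j$. Hence $C_m^*=\phi(m)$, which tends to $m$ as $N\to\infty$. For standard Gaussian errors $T_{Het}$ converges in distribution to $\chi_q^2$. A bound on $\size_{\mathfrak G}(C_m^*)$ that depends only on $m$ and $q$ is therefore at least $P(\chi_q^2>m)$. This probability is $\exp(-(1+o(1))m/2)$ as $m\to\infty$, and it is bounded away from zero for $m\le q$.
\end{example}

In view of this example and of \cite{Pinelis}, one might hope that $\size_{\mathfrak S}(C_m^*)$ is at most an absolute multiple of $P(\chi_q^2>m)$. This is false.

\begin{example}\label{ex2}
Consider a block of $2N-2$ observations with two orthogonal regressors. The regressor $w$ is the indicator of $\{1,\dots,N\}$. The regressor $x$ has $x_1=1$, $x_2=-1$, $x_i=0$ for $3\le i\le N$, and $x_i=1$ for $i>N$. We test the coefficient of $x$. Let $\bar z$ be the mean of $z_1,\dots,z_N$, and let $\zeta$ collect the $N$ numbers $x_i(z_i-\bar zw_i)$ with $x_i\ne0$. The statistic is then $\phi(S(\zeta))$.

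The ratio $(\zeta_1+\zeta_2)^2/(\zeta_1^2+\zeta_2^2)$ is at most $2$. It is at most $(1-1/N)^{-2}$ if only one of $z_1,\dots,z_N$ is nonzero. By the Cauchy--Schwarz inequality, $S(\zeta)\le j(1-1/N)^{-2}$ for every $j$-sparse $z$. Now take $q$ separate blocks and test the $q$ coefficients jointly. The statistics add up, so $\limsup_{N\to\infty}C_m^*\le m$.

In each block let the first error be $\pm1$ and the third $\pm N/2$, with independent uniform signs, and let the other errors vanish. As $N\to\infty$, each block contributes $2$ or $2/5$ with equal probability, so its mean contribution is $6/5$. Take $m=\lfloor1.1q\rfloor$, and let first $N$ and then $q$ tend to infinity. Then $\size_{\mathfrak S}(C_m^*)\to1$, whereas $P(\chi^2_q>m)\to0$.
\end{example}

\section{Computing the critical values}\label{comp}

For $q=1$ put $W=W(1)$. If the $m\times m$ principal submatrices $W_{JJ}$ are nonsingular, then
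\[
C_m^*=\max_{|J|=m}V_J'W_{JJ}^{-1}V_J .
\]
A singular submatrix is replaced by its Moore--Penrose inverse if $V_J\in\spn(W_{JJ})$, and contributes $\infty$ otherwise. No search over variances is involved. For $q>1$ one also maximizes over $a$.

Evaluating Student quantiles in (\ref{student}) gives $4.6283\,C_2^*$ and $1.3314\,C_3^*$ as further $5\%$ critical values over $\mathfrak G$. As an illustration, consider the comparison of two means with HC2 weights and group sizes $n_1\le n_2$. The statistic is at most the sum of the two squared one-sample $t$-statistics, which yields $C_m^*=m(n_1-1)/(n_1-m)$ for $m<n_1$. For $n=30$ and $n_1=3,9,15$, the smaller of our two values is $18.51$, $5.33$ and $4.66$. The smallest valid values are known here from \cite{IM16}. They are $18.51$, $5.32$ and $4.60$, see Section 11.2.1 of \cite{PP}.

\section{Conclusion}\label{concl}

The values of a robust test statistic on sparse vectors bound its smallest valid critical value from both sides, for every design and without Gaussianity. Two questions remain. First, our proof does not give a value of $K(\eta)$ that is small enough for applications. Second, we do not know whether the bound $P(\chi_q^2>m)$ holds over $\mathfrak G$ for $q\ge2$ and large $m$. It holds for $q=1$ by Theorem \ref{gauss}, and it fails over $\mathfrak S$ by Example \ref{ex2}.

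\appendix

\section{Appendix: Matrices that are nonnegative on sparse vectors}\label{appA}

Call a symmetric $n\times n$ matrix $A$ \emph{$m$-admissible} if it has at most one negative eigenvalue, counted with multiplicity, and $z'Az\ge0$ for all $m$-sparse $z$. If $C_m^*<\infty$ and $\Delta$ is diagonal, then by (\ref{region})
\begin{equation}\label{family}
A(a)=\Delta\bigl(C_m^*W(a)-Vaa'V'\bigr)\Delta
\end{equation}
is $m$-admissible for every $a$. Admissibility is preserved under congruence by a diagonal matrix.

Let $\tau(A)$ be the sum of $\lambda/(1+\lambda)$ over the positive eigenvalues $\lambda$ of $A$. If $I+A$ is positive definite, put
\[
F(A)=A(I+A)^{-1}=I-(I+A)^{-1}.
\]
Let $s_j$ be the $j$-th elementary symmetric polynomial, with $s_0=1$. Part (a) below is a case of the observation on principal minors in \cite{BDSS}.

\begin{lemma}\label{spec}
Let $A$ be $m$-admissible with a negative eigenvalue.

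(a) We have $m<n$. If the eigenvalues are $-1,\lambda_1,\dots,\lambda_{n-1}$, then $1\le s_1(\lambda)\le\dots\le s_m(\lambda)$.

(b) Let $m\ge2$ and $0<\theta<1$. There is a unique $t>0$ with $\tau(tA)=\theta(m-1)$. It satisfies $tA\succeq-\theta I$ and
\[
\theta(m-1)-\theta/(1-\theta)\le\tr F(tA)\le\theta(m-1).
\]
\end{lemma}

\noindent\textbf{Proof:} (a) If $m\ge n$, then $A\succeq0$. For $j\le m$, the sum of the $j\times j$ principal minors of $A$ is nonnegative, and it equals $s_j(\lambda)-s_{j-1}(\lambda)$.

(b) Scale $A$ as in (a). Consider the number of successes in independent trials with success probabilities $\lambda_i/(1+\lambda_i)$. Its probability function is proportional to $s_j(\lambda)$, so it has a mode that is at least $m$. For such distributions mean and mode differ by at most one \cite{Darroch}. Hence $\tau(A)\ge m-1$.

The map $t\mapsto\tau(tA)$ is continuous, concave and strictly increasing, and it vanishes at zero. Thus $\tau(\theta A)\ge\theta(m-1)$, so the required $t$ exists, is unique, and is at most $\theta$. The negative eigenvalue of $F(tA)$ is $-t/(1-t)\ge-\theta/(1-\theta)$. $\blacksquare$

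\section{Appendix: A uniform bound for families of quadratic forms}\label{appB}

In this appendix $A(a)$ is any symmetric $n\times n$ matrix whose entries are quadratic forms in $a\in\R^q$. For $0<\gamma<1$ and $\kappa\ge q$ let
\[
\mathcal F=\bigl\{F(A(a)):\ a\in\R^q,\ I+A(a)\succeq\gamma I,\ \|F(A(a))\|_2^2\le\kappa\bigr\}.
\]
Then $0\in\mathcal F$, and $\|F\|\le1/\gamma$ on $\mathcal F$. The letter $K$ denotes constants, at least one, that depend only on $\gamma$ and may change from line to line. We use three published results.

\begin{itemize}
\item[(F1)] Let $A$ be $n\times n$ with singular values $\sigma_1\ge\sigma_2\ge\dots$, and let $l\ge2$ and $2l+1\le n$. Let $Q$ be an $n\times(2l+1)$ standard Gaussian matrix, and let $\Pi$ be the orthogonal projection onto $\spn(AQ)$. Then
\[
\E\|(I-\Pi)A\|\le2\sigma_{l+1}+4\Bigl(l^{-1}\sum_{i>l}\sigma_i^2\Bigr)^{1/2}.
\]
This follows from Theorem 10.6 of \cite{HMT} with oversampling parameter $l+1$.
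\item[(F2)] A system of $q+s$ polynomial equations in $(a,w)\in\mathbb C^q\times\mathbb C^s$, each of degree at most $d$ in $a$ and at most one in $w$, has at most $d^q\binom{q+s}{q}$ isolated solutions. This is the multihomogeneous B\'ezout theorem \cite{MS}.
\item[(F3)] The restrictions of the polynomials of degree at most $d$ to an irreducible complex variety $\Gamma$ of dimension $q$ form a space of dimension at most $\deg(\Gamma)\binom{q+d}{q}$, see \cite{Chardin}.
\end{itemize}

\begin{lemma}\label{pack}
Let $y\in\R^n$ and $\rho>0$ satisfy $\|Fy\|\le\rho$ for all $F\in\mathcal F$, and let $0<\delta\le1$. If $z_1,\dots,z_N\in\{Fy:F\in\mathcal F\}$ have mutual distances greater than $\delta\rho$, then
\[
\log N\le Kq\log\bigl(2\kappa/(q\delta)\bigr).
\]
\end{lemma}

\noindent\textbf{Proof:} Write $z_j=F(A_j)y$ with $A_j=A(a_j)$. Add a sufficiently small positive multiple of $I$ to the whole family. We may then assume that each $A_j$ is nonsingular, that $I+A_j\succeq\gamma I$, $\|F(A_j)\|_2^2\le2\kappa$ and $\|z_j\|\le2\rho$, and that the mutual distances still exceed $\delta\rho$. The entries of $A(a)$ are now polynomials of degree at most two.

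\emph{Step 1: Reduction of dimension.} For $\lambda>-1$ we have $\min(|\lambda|,1)\le2|\lambda|/(1+\lambda)$. So the singular values of $A_j$ satisfy $\sum_i\min(\sigma_i^2,1)\le8\kappa$. For $l>8\kappa$ it follows that $\sigma_{l+1}^2\le8\kappa/l$ and $\sum_{i>l}\sigma_i^2\le8\kappa$. Choose $l=\lceil K\kappa/\delta^2\rceil$ so that the bound in (F1) is at most $\gamma\delta/32$.

By Markov's inequality and averaging over $j$, there is an $n\times s$ matrix $Q$ of rank $s\le2l+1$ such that
\[
\|(I-\Pi_j)A_j\|\le\gamma\delta/16
\]
for $N_1\ge N/2$ of the indices. Here $\Pi_j$ is the orthogonal projection onto $\spn(A_jQ)$. If $2l+1>n$, simply take $Q=I$. We discard the other indices.

The smallest singular value of $I+\Pi_jA_j$ is at least $\gamma/2$. Set $\tilde z_j=(I+\Pi_jA_j)^{-1}A_jy$. Since $(I+A_j)z_j=A_jy$,
\[
(I+\Pi_jA_j)(\tilde z_j-z_j)=(I-\Pi_j)A_jz_j .
\]
Thus $\|\tilde z_j-z_j\|\le\delta\rho/4$. The $\tilde z_j$ therefore have norm at most $3\rho$ and mutual distances greater than $\delta\rho/2$.

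\emph{Step 2: A variety of small degree.} Write $\Pi_jA_j\tilde z_j=A_jQw_j$ with $w_j\in\R^s$. Then $\tilde z_j=A_j(y-Qw_j)$. Multiplying the former equation by $Q'A_j$, we see that $(a_j,w_j)$ solves the $s$ equations
\begin{equation}\label{system}
Q'\bigl(A(a)^2+A(a)^3\bigr)Q\,w=Q'A(a)^3y .
\end{equation}
The matrix on the left is positive definite at each $a_j$. Let $\Gamma_0$ be the set of complex solutions at which this matrix is nonsingular. It is the graph of a rational map, so its Zariski closure $\Gamma$ is irreducible of dimension $q$.

The intersection of $\Gamma$ with $q$ generic affine hyperplanes consists of $\deg(\Gamma)$ points, all in $\Gamma_0$. These points are isolated solutions of (\ref{system}) together with the hyperplane equations. By (F2), $\deg(\Gamma)\le6^q\binom{q+s}q$.

\emph{Step 3: Counting.} We use the fact that matrices close to the identity have high rank, cf.\ \cite{Alon}. Let $L=\lceil K\kappa/(q\delta^2)\rceil$, with $K$ so large that $s\le Lq$ and $(10L)^3e^{-L/72}\le1/2$. Put $p=L^2q$, so that $p\delta^2\ge Lq$. Define a symmetric $N_1\times N_1$ matrix by
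\[
H_{ij}=\Bigl(1-\frac{\|\tilde z_i-\tilde z_j\|^2}{36\rho^2}\Bigr)^p .
\]
For fixed $j$ this is a polynomial of degree at most $6p$ in $(a_i,w_i)\in\Gamma$. By (F3),
\[
\rank H\le6^q\binom{q+s}q\binom{q+6p}q\le(10L)^{3q}.
\]
The diagonal entries of $H$ equal one, and the others lie in $[0,e^{-Lq/144}]$. Hence
\[
N_1^2=(\tr H)^2\le\rank(H)\,\|H\|_2^2\le(10L)^{3q}\bigl(N_1+N_1^2e^{-Lq/72}\bigr)\le(10L)^{3q}N_1+N_1^2/2 .
\]
So $N\le2N_1\le4(10L)^{3q}$, which proves the claim. $\blacksquare$

\medskip
The next proof combines decoupling with a self-bounding inequality, in the manner of \cite{KMR}.

\begin{lemma}\label{chaos}
Let $0<\delta\le1$. If $\kappa/q$ exceeds a constant that depends only on $\gamma$ and $\delta$, then:

(a) $Z=\sup_{F\in\mathcal F}\bigl|\sum_{i\ne j}F_{ij}\eps_i\eps_j\bigr|$ satisfies $\E Z\le\delta\kappa$;

(b) $\mathcal F$ is covered by at most $e^{\delta\kappa}$ Frobenius balls of radius $\delta\sqrt\kappa$.
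\end{lemma}

\noindent\textbf{Proof:} (a) Let $\tilde\eps$ be an independent copy of $\eps$. Put $\rho(\eps)=\sup_{\mathcal F}\|F\eps\|$ and $h=q\log(2\kappa/q)\le\kappa$.

The sum over $i\ne j$ is four times the average, over all $J\subseteq\{1,\dots,n\}$, of $\sum_{i\in J,j\notin J}F_{ij}\eps_i\eps_j$. For fixed $J$, this process in $F$ has the same law as the conditional expectation of $\tilde\eps'F\eps$ given $(\tilde\eps_i)_{i\in J}$ and $(\eps_j)_{j\notin J}$. By Jensen's inequality, $\E Z\le4\E\sup_{\mathcal F}|\tilde\eps'F\eps|$. Conditionally on $\eps$, apply Dudley's entropy bound \cite[Theorem 8.1.3]{Ver} together with Lemma \ref{pack}. This gives
\begin{equation}\label{dudley}
\E Z\le K\,\E\rho(\eps)\int_0^1\sqrt{q\log(2\kappa/(qu))}\,du\le K\sqrt h\;\E\rho(\eps).
\end{equation}

If $F=F(A(a))\in\mathcal F$, then also $F_{1/2}=F(A(a)/2)\in\mathcal F$, because $A(a)/2=A(a/\sqrt2)$. The identity
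\[
\frac{2\lambda}{2+\lambda}-\frac{\lambda}{1+\lambda}=\Bigl(\frac\lambda{1+\lambda}\Bigr)^2\,\frac{1+\lambda}{2+\lambda}
\]
shows that $(\gamma/2)F^2\preceq2F_{1/2}-F\preceq F^2$. Therefore
\[
(\gamma/2)\|F\eps\|^2\le\tr(2F_{1/2}-F)+3Z\le\kappa+3Z .
\]
With (\ref{dudley}) we get $\E Z\le K\sqrt{h(\kappa+\E Z)}$. As $Z$ is bounded, it follows that
\begin{equation}\label{moments}
\E Z\le K\sqrt{h\kappa},\qquad \E\rho(\eps)^2\le K\kappa .
\end{equation}
This proves (a), since $h/\kappa\to0$ as $\kappa/q\to\infty$.

(b) Let $F,F^\circ\in\mathcal F$ satisfy $\|F-F^\circ\|_2>\delta\sqrt\kappa$. We have $\|F-F^\circ\|\le2/\gamma$. The Hanson--Wright inequality \cite[Theorem 6.2.1]{Ver}, applied to $(F-F^\circ)^2$, gives
\[
P\bigl(\|(F-F^\circ)\eps\|\le\delta\sqrt\kappa/2\bigr)\le2\exp(-\delta^2\kappa/K_1).
\]
By (\ref{moments}), $P(\rho(\eps)\le K_2\sqrt\kappa)\ge1/2$. Here $K_1,K_2\ge1$ depend only on $\gamma$.

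Suppose that $\mathcal F$ contains $N=\lceil\exp(\delta^2\kappa/(4K_1))\rceil$ matrices $F_j$ with mutual Frobenius distances greater than $\delta\sqrt\kappa$. For large $\kappa$, a union bound yields a vector $y$ such that $\rho(y)\le K_2\sqrt\kappa$ and the $F_jy$ have mutual distances greater than $\delta\sqrt\kappa/2$. Lemma \ref{pack} then gives
\[
\delta^2\kappa/(4K_1)\le Kq\log\bigl(4K_2\kappa/(q\delta)\bigr),
\]
which is false for large $\kappa/q$. So a maximal separated subset has at most $N-1\le e^{\delta\kappa}$ elements, and the balls around these elements cover $\mathcal F$. $\blacksquare$

\section{Appendix: Proof of Theorem \ref{main}}\label{appC}

In (a) and (b) we may assume $C_m^*<\infty$. A vector $\mathbf U$ with distribution in $\mathfrak S$ has the same law as $\Delta\eps$, where $\Delta=\diag(|\mathbf U_i|)$ is independent of $\eps$. We condition on $\Delta$. By (\ref{region}) it suffices to bound $P_0=P(\eps\in\mathcal B)$, where
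\[
\mathcal B=\bigl\{x\in\{-1,1\}^n:\ x'A(a)x<0\text{ for some }a\bigr\}
\]
and $A(a)$ is given by (\ref{family}). We may assume that $\mathcal B\ne\emptyset$.

\medskip
\noindent\textbf{An entropy argument.} The following change of measure is in the spirit of the transportation method of Marton \cite{Marton}. Let $\mathbf x$ be uniform on a nonempty set $\mathcal C\subseteq\{-1,1\}^n$, and define
\[
D=\log(2^n/|\mathcal C|),\qquad b_i=\E(\mathbf x_i\mid\mathbf x_1,\dots,\mathbf x_{i-1}),\qquad p_i=\E b_i^2,\qquad \xi=\mathbf x-b .
\]
The number $D$ is the relative entropy of $\mathbf x$ with respect to $\eps$. The chain rule and Pinsker's inequality give
\begin{equation}\label{pinsker}
\textstyle\sum_ip_i\le2D .
\end{equation}
The $\xi_i$ are martingale differences with $|\xi_i|\le2$ and $\E\xi_i^2=\E\mathbf x_i\xi_i=1-p_i$.

Let $\Theta\succeq I-\diag(p_i)$ be diagonal and positive definite. Let $A$ be symmetric with $\Theta+A$ positive definite, and put $G=(\Theta+A)^{-1}$. Since $\xi'G\xi\ge2\mathbf x'\xi-\mathbf x'G^{-1}\mathbf x$, we have the pointwise implication
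\begin{equation}\label{lower}
\mathbf x'A\mathbf x\le0\quad\Longrightarrow\quad\xi'G\xi\ge2\mathbf x'\xi-\tr\Theta .
\end{equation}
For nonrandom $A$ we also have
\begin{equation}\label{upper}
\E\,\xi'G\xi=\sum_i(1-p_i)G_{ii}\le\tr(\Theta G)=n-\tr F(\Theta^{-1/2}A\Theta^{-1/2}).
\end{equation}

\noindent\textbf{Proof of Part (b):} The case $m=2$ is trivial, so let $m\ge3$. Take $\mathcal C=\mathcal B$ and $0<\theta<1$. By Lemma \ref{spec}(b), some positive multiple $A$ of $A(1)$ satisfies $\tau(\Theta^{-1/2}A\Theta^{-1/2})=\theta(m-1)$, and $\Theta+A$ is then positive definite. That lemma, (\ref{lower}) and (\ref{upper}) yield
\[
2n-2\textstyle\sum_ip_i-\tr\Theta\le n-\theta(m-1)+\theta/(1-\theta).
\]
Let $\Theta$ decrease to $I-\diag(p_i)$. By (\ref{pinsker}) we obtain $2\log(1/P_0)\ge\theta(m-1)-\theta/(1-\theta)$. For $\theta=1-(m-1)^{-1/2}$ the right-hand side is $(\sqrt{m-1}-1)^2$. $\blacksquare$

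\medskip
\noindent\textbf{Proof of Part (a):} Fix $0<\gamma<1$ and $0<\delta\le1/4$, and put $\theta=1-\gamma$. As before, $K$ depends only on $\gamma$. Let $m/q$ be so large that $m\ge\gamma^{-2}$ and that Lemma \ref{chaos} applies with $\kappa=2m$. We may assume $P_0>e^{-m/2}$.

\emph{Step 1: Localization.} For each $x\in\mathcal B$ choose a member $A_x$ of the family (\ref{family}) with $x'A_xx<0$. By Lemma \ref{spec}(b) we can scale it so that $\tau(A_x)=\theta(m-1)$, and then $I+A_x\succeq\gamma I$. The matrices $F_x=F(A_x)$ satisfy $\|F_x\|_2^2\le m+\gamma^{-2}\le2m$, and their traces differ by at most $1/\gamma$.

By Lemma \ref{chaos}(b) there is a set $\mathcal C\subseteq\mathcal B$ with $|\mathcal C|\ge e^{-2\delta m}|\mathcal B|$ and
\begin{equation}\label{cell}
\|F_x-F_y\|_2\le3\delta\sqrt m\qquad(x,y\in\mathcal C).
\end{equation}
We apply the entropy argument to this $\mathcal C$. Note that
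\begin{equation}\label{D}
D\le\log(1/P_0)+2\delta m\le m .
\end{equation}

\emph{Step 2: Rescaling.} Let $\Theta=I-\theta\diag(p_i)$. Then $\gamma I\preceq\Theta\preceq I$, and $\|I-\Theta\|_2^2\le2m$ by (\ref{pinsker}) and (\ref{D}). Put $\tilde A_x=\Theta^{-1/2}A_x\Theta^{-1/2}$, and define $t_x$ by $\tau(t_x\tilde A_x)=\theta(m-1)$. By the min-max principle, the positive eigenvalues of $\tilde A_x$ are those of $A_x$ multiplied by factors in $[1,1/\gamma]$. Hence $\gamma\le t_x\le1$.

Let $y\in\mathcal C$ minimize $t_x$ over $\mathcal C$, and put $t=t_y$. For all $x\in\mathcal C$, Lemma \ref{spec}(b) gives
\begin{equation}\label{tilde}
I+t\tilde A_x\succeq\gamma I,\qquad\|F(t\tilde A_x)\|_2^2\le2m .
\end{equation}
Thus the matrix
\[
G_x=(\Theta+tA_x)^{-1}=\Theta^{-1/2}\bigl(I-F(t\tilde A_x)\bigr)\Theta^{-1/2}
\]
is positive definite, with $\|G_x\|\le\gamma^{-2}$. From (\ref{lower}) and (\ref{upper}) we get
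\begin{equation}\label{two}
\E\,\xi'G_{\mathbf x}\xi\ge n-(1+\gamma)\textstyle\sum_ip_i,\qquad
\E\,\xi'G_y\xi\le n-\theta(m-1)+1/\gamma .
\end{equation}
We now show that these two expectations differ by at most $K+K\delta m$.

\emph{Step 3: Off-diagonal terms.} The off-diagonal part of $\xi'G_y\xi$ has mean zero. To treat $G_{\mathbf x}$, let $\zeta_i=\sqrt\gamma\,\xi_i/(2\sqrt{\Theta_{ii}})\in[-1,1]$. Given $\mathbf x$, draw independent signs $\eps_i^*$ with means $\zeta_i$. By the martingale property, $\E\prod_{i\in J}\eps_i^*=\E\prod_{i\in J}\zeta_i=0$ for every nonempty $J$. Hence $\eps^*$ is uniform on $\{-1,1\}^n$. Also $\E(\eps_i^*\eps_j^*\mid\mathbf x)=\zeta_i\zeta_j$ for $i\ne j$.

By (\ref{tilde}), each $F(t\tilde A_x)$ belongs to the class $\tilde{\mathcal F}$ that Appendix \ref{appB} associates with the family $\Theta^{-1/2}A(a)\Theta^{-1/2}$. Jensen's inequality and Lemma \ref{chaos}(a) now give
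\[
\E\Bigl|\sum_{i\ne j}(G_{\mathbf x})_{ij}\xi_i\xi_j\Bigr|
\le\frac4\gamma\,\E\sup_{F\in\tilde{\mathcal F}}\Bigl|\sum_{i\ne j}F_{ij}\zeta_i\zeta_j\Bigr|
\le\frac4\gamma\,\E\sup_{F\in\tilde{\mathcal F}}\Bigl|\sum_{i\ne j}F_{ij}\eps^*_i\eps^*_j\Bigr|\le K\delta m .
\]

\emph{Step 4: Diagonal terms.} Put $L_x=G_x(I+A_x)$. The identities
\[
L_x=G_x+t^{-1}(I-G_x\Theta),\qquad L_x-I=G_x(I-\Theta)+(1-t)L_xF_x
\]
show that $\|L_x\|\le K$ and $\|L_x-I\|_2\le K\sqrt m$. Applying the resolvent identity twice gives
\[
G_x-G_y=tG_x(A_y-A_x)G_y=tL_x(F_y-F_x)L_y' .
\]
By (\ref{cell}) we obtain $\|G_x-G_y\|_2\le K\delta\sqrt m$ and
\[
|\tr(G_x-G_y)|\le|\tr(F_y-F_x)|+\|F_y-F_x\|_2\,\|L_y'L_x-I\|_2\le K+K\delta m .
\]
Furthermore, $|\xi_i^2-1|\le3|b_i|$ and $\E\|b\|\le\sqrt{2D}\le\sqrt{2m}$. Therefore
\[
\E\Bigl|\sum_i(G_{\mathbf x}-G_y)_{ii}\,\xi_i^2\Bigr|
\le\E|\tr(G_{\mathbf x}-G_y)|+3\,\E\bigl(\|G_{\mathbf x}-G_y\|_2\|b\|\bigr)\le K+K\delta m .
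\]

\emph{Step 5: Conclusion.} Steps 3 and 4, together with (\ref{two}) and (\ref{pinsker}), give
\[
2(1+\gamma)D\ge\theta m-K-K\delta m .
\]
By (\ref{D}),
\[
\log(1/P_0)\ge\Bigl(\frac{1-\gamma}{2(1+\gamma)}-K\delta\Bigr)m-K .
\]
Given $\eta$, choose first $\gamma$ and then $\delta$ so that the factor in parentheses exceeds $1/(2+\eta)$. The claim follows once $m/q$, and hence $m$, exceeds a constant that depends only on $\eta$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Part (c):} We may assume $C\ge0$. Choose an $m$-sparse $z$ with $\bar T(z)>C$; necessarily $z\ne0$. Let $\mathbf U=\diag(z)\eps+\sigma g$, where $g$ is an independent standard Gaussian vector and $\sigma>0$. This distribution lies in $\mathfrak S$ and has a density, so $T(\mathbf Y)=\bar T(\mathbf U)$ almost surely. The open set $\{\bar T>C\}$ contains $z$ and $-z$. As $\sigma\to0$, the limit inferior of its probability is therefore at least $2\cdot2^{-m}$.

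The first inequality in (\ref{sandwich}) follows because $2^{1-m}>\alpha$ for $m=\lceil\log_2(1/\alpha)\rceil$. The second follows from Part (a). $\blacksquare$

\section{Appendix: Proofs of Theorems \ref{gauss} and \ref{exist}}\label{appD}

Fix $c\ge1$, and let $g_0,g_1,\dots$ be independent standard Gaussian variables. Craig's formula \cite{Craig} states that $P(g_0^2>x)=\frac2\pi\int_0^{\pi/2}\exp(-x/(2\sin^2\varphi))\,d\varphi$ for $x\ge0$. For $\lambda\in[0,\infty)^{n-1}$ it gives
\begin{equation}\label{craig}
f(\lambda):=P\Bigl(g_0^2>c\sum_i\lambda_ig_i^2\Bigr)=\frac2\pi\int_0^{\pi/2}\prod_i\Bigl(1+\frac{c\lambda_i}{\sin^2\varphi}\Bigr)^{-1/2}d\varphi .
\end{equation}
Let $\Lambda=\{\lambda\in[0,\infty)^{n-1}:1\le s_1(\lambda)\le\dots\le s_m(\lambda)\}$. By Newton's inequalities the sequence $s_j(\lambda)$ is log-concave. Hence $\Lambda$ is also described by the condition $s_m(\lambda)\ge s_{m-1}(\lambda)>0$.

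\begin{lemma}\label{one}
Let $q$ be arbitrary, $1\le m<n$ and $C_m^*<\infty$. For every $a\in\R^q$ and every distribution in $\mathfrak G$,
\[
P\bigl(T_a(\mathbf U)>cC_m^*\bigr)\le\sup_\Lambda f\le c^{-m/2}.
\]
\end{lemma}

\noindent\textbf{Proof:} Write $\mathbf U=\Delta g$, with $\Delta$ diagonal and $g$ standard Gaussian. The event is $\{g'A_cg<0\}$, where $A_c=\Delta(cC_m^*W(a)-Vaa'V')\Delta$. We have $A_c\succeq A_1$ and $A_c\succeq cA_1$. If $A_1\succeq0$, the event is empty.

Otherwise scale $\Delta$ so that the ordered eigenvalues of $A_1$ are $-1,\lambda_1,\dots,\lambda_{n-1}$. Then $\lambda\in\Lambda$ by Lemma \ref{spec}(a). By Weyl's monotonicity theorem, the ordered eigenvalues of $A_c$ are at least $-1,c\lambda_1,\dots,c\lambda_{n-1}$. So the probability is at most $f(\lambda)$. Finally, $\prod_i(1+c\lambda_i)\ge c^ms_m(\lambda)\ge c^m$ on $\Lambda$, and (\ref{craig}) gives the second inequality. $\blacksquare$

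\medskip
\noindent\textbf{Proof of Theorem \ref{gauss}:} (a) We may assume $C_m^*<\infty$. As in \cite{BS}, we reduce the extremal problem to equal weights. The function $f$ is continuous and vanishes at infinity, and $\Lambda$ is closed. So $f$ has a maximizer $\lambda$ on $\Lambda$.

Suppose that two coordinates, say $\lambda_1$ and $\lambda_2$, are positive and different. Then $u=\lambda_1+\lambda_2$ and $w=\lambda_1\lambda_2$ are local coordinates for this pair. The function $s_m-s_{m-1}$ is affine in $(u,w)$, so it is constant on a short segment centered at the given point. This segment lies in $\Lambda$. In (\ref{craig}) the pair contributes the factor $(1+ux+wx^2)^{-1/2}$, where $x=c/\sin^2\varphi$. This factor is convex along the segment, and strictly so for all but at most one $x$. Thus $f$ is strictly convex along the segment, which contradicts maximality.

So $\lambda$ has $N$ nonzero coordinates with a common value $\ell$, where $m\le N<n$. The condition $s_m\ge s_{m-1}$ reads $\ell\ge m/(N+1-m)$, and $f(\lambda)=P(t_N^2>cN\ell)$. Together with Lemma \ref{one} this proves (\ref{student}).

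For equality, let $N$ attain the maximum in (\ref{student}). Let the first $N+1$ observations have a common mean, which is the parameter under test, and give every other observation its own dummy. Use $T_{uc}$, or $T_{Het}$ with HC2 weights. Then $C_m^*=mN/(N+1-m)$ by Section \ref{intuition}, and $T$ is distributed as $t_N^2$ under homoskedasticity.

(b) We use the theorem of \cite{BS}, as stated in Theorem 1 of \cite{IM10}: for $\alpha\le P(\chi_1^2>3)$ and every sample size $n'\ge2$, the usual two-sided one-sample $t$-test has size $\alpha$ over $\mathfrak G$. Take $\alpha=P(\chi_1^2>m)$. That test rejects if $S>x_{n'}$, where $x_{n'}\to m$ as $n'\to\infty$. Let $N+1$ variances equal one and the others tend to zero, and then let $n'\to\infty$. We obtain
\[
P\bigl(t_N^2>mN/(N+1-m)\bigr)=P\bigl(S(g_0,\dots,g_N)>m\bigr)\le\alpha .
\]
Now apply (a) with $c=1$. $\blacksquare$

\medskip
The next lemma rests on the decomposition of a vector into elementary vectors with matching signs, cf.\ \cite{Rock}.

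\begin{lemma}\label{finite}
There is a set $\mathcal E\subseteq\R^q$ with at most $\binom n{q-1}$ elements such that $\bar T\le q\max_{a\in\mathcal E}T_a$. If $C_m^*=\infty$, then $T_a(z)=\infty$ for some $a$ and some $m$-sparse $z$.
\end{lemma}

\noindent\textbf{Proof:} For $T_{uc}$ let $\mathcal E$ be a basis that is orthogonal with respect to $V'V$. Then $\bar T=\sum_{a\in\mathcal E}T_a$, and $q\le\binom n{q-1}$.

For $T_{Het}$ let $\mathcal E$ contain one nonzero vector from each line that is orthogonal to $q-1$ linearly independent vectors among the $v_i$. Given $a$, choose signs $\omega_i$ with $\omega_iv_i'a\ge0$. The cone $\{b:\omega_iv_i'b\ge0\text{ for all }i\}$ is pointed, since $V$ has rank $q$, and its extreme rays lie on the lines just described. By Carath\'eodory's theorem, $a=a_1+\dots+a_q$, where each $a_j$ lies in the cone and is a multiple of an element of $\mathcal E$.

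Then $\sum_j(v_i'a_j)^2\le(v_i'a)^2$ for all $i$, so $\sum_jW(a_j)\preceq W(a)$. If $t=\max_{b\in\mathcal E}T_b(z)$ is finite, we get
\[
(a'V'z)^2\le q\sum_j(a_j'V'z)^2\le qt\sum_jz'W(a_j)z\le qt\,z'W(a)z .
\]
This proves the first claim.

If $C_m^*=\infty$, it follows that some $T_a$ is unbounded on a subspace spanned by at most $m$ standard basis vectors. A ratio of nonnegative quadratic forms is unbounded on a subspace only if the denominator vanishes at a point of it where the numerator does not. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{exist}:} (a) Choose $k$ linearly independent rows of $X$. The inverse of this submatrix has a column $\beta$ with $R\beta\ne0$. The vector $X\beta$ is $(n-k+1)$-sparse, and $\bar T(X\beta)=\infty$. Hence $\nu\le n-k$.

Now suppose that every $k$ rows are independent. Then nonzero vectors in $\spn(X)$ have at least $n-k+1$ nonzero coordinates, and nonzero vectors in its orthogonal complement have at least $k+1$. If $T_a(z)=\infty$, then $Mz$ vanishes on the support of $Va\in\spn(X)\setminus\{0\}$. This forces $Mz=0$, so $z$ is a nonzero element of $\spn(X)$ and is not $(n-k)$-sparse. By Lemma \ref{finite}, $\nu=n-k$.

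If $h_{ii}=1$, then $\hat\Omega(e_i)=0$, so $\bar T(e_i)$ is finite exactly if $v_i=0$. If $h_{ii}<1$, then $\hat\Omega_{uc}(e_i)$ is nonsingular. In the robust case $\hat\Omega_{Het}(e_i)\succeq d_i(1-h_{ii})^2v_iv_i'$, which gives
\begin{equation}\label{C1}
\bar T(e_i)\le d_i^{-1}(1-h_{ii})^{-2}.
\end{equation}
Thus $C_1^*<\infty$ is equivalent to (\ref{lev}).

(b) The upper bound is trivial for $C<qC_m^*$. Otherwise it follows from Lemmata \ref{finite} and \ref{one} with $c=C/(qC_m^*)$.

For the lower bound, Lemma \ref{finite} provides a vector $a$, a set $J$ of $\nu+1$ indices, and a unit vector $z$ supported in $J$ such that $W(a)z=0$ and $a'V'z\ne0$. Consider the vectors $xz+w$, where $1\le x\le2$ and $w$ is supported in $J$ and orthogonal to $z$. There is a $c_1>0$ such that, for all $C\ge1$, $\|w\|\le c_1C^{-1/2}$ implies $T_a(xz+w)>C$.

The standard Gaussian measure on $\spn(e_i:i\in J)$ therefore gives $\{\bar T>C\}$ probability at least $c_0C^{-\nu/2}$. This measure is a weak limit of elements of $\mathfrak G$, and the set is open. The Portmanteau theorem gives the claim.

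(c) The lower bound is Theorem \ref{main}(c) with $m=\nu+1$. For the upper bound we adapt a counting argument of Odlyzko \cite{Odl}. In the present cases $\bar T(z)=\|Lz\|^2/\|Hz\|^2$ for fixed matrices $L$ and $H$. It suffices to consider $z=\diag(u)\eps$ for a fixed $u\in[0,\infty)^n$. Relabel the coordinates so that $u_1\ge\dots\ge u_n$. The positive constants $c_2,c_3$ below depend on the problem and the ordering. As there are finitely many orderings, they can be chosen independently of $u$.

Let $j$ be the smallest index such that $\mathcal N=\ker H\cap\spn(e_1,\dots,e_j)$ is not contained in $\ker L$. It exists by (a). The statistic $\bar T$ is bounded on $\spn(e_1,\dots,e_{j-1})$, and $z$ lies within distance $\sqrt n\,u_j$ of that space. Hence $\|Lz\|\le c_2(\|Hz\|+u_j)$. For $C>c_2^2$, the event $\bar T(z)>C$ thus implies
\begin{equation}\label{small}
\|Hz\|<c_2u_j/(\sqrt C-c_2).
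\end{equation}

The space $\mathcal N$ is spanned by its nonzero vectors of inclusion-minimal support. One of them, say $w$, has $Lw\ne0$. Then $\bar T(w)=\infty$, so its support has at least $\nu+1$ elements. Let $J$ consist of $\nu$ of them. By minimality, the columns of $H$ indexed by $J$ are linearly independent.

Fix the signs outside $J$. Since $u_i\ge u_j$ for $i\in J$, different choices of the signs in $J$ give values of $Hz$ at distance at least $c_3u_j$. For $C$ large, uniformly in $u$, at most one of the $2^\nu$ choices can satisfy (\ref{small}). $\blacksquare$

\end{document}
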